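\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Cont}{\operatorname{Cont}_{d}}
\newcommand{\Occ}{\mu_{\mathrm{O}}}
\newcommand{\Haus}{\mu_{\mathrm{H}}}

\title[Hausdorff Measure and Natural Length via Lower Densities]{Hausdorff Measure and Natural Length for SLE via Lower Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
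For $0<\kappa<8$, Zhan recently proved that the Hausdorff measure of chordal $\mathrm{SLE}_\kappa$, in the exact gauge found by OpenAI, is a deterministic multiple of natural length. His proof identifies the mean measure through a partial differential equation and H\"ormander's theorem. We give a short proof that needs no regularity theory. By Fatou's lemma, the lower density of the mean measure divided by the Green function is at least as large at any one angle as at any other. This ratio is therefore constant, which gives absolute continuity and the value of the density at once.
\end{abstract}

\maketitle

\section{Introduction}
Fix $\kappa\in(0,8)$ and set $d=1+\kappa/8$. We consider a chordal $\mathrm{SLE}_\kappa$ curve $\gamma$ from $0$ to $\infty$ in the upper half-plane $\HH$, in the capacity parametrization \cite{RS}. Its initial segments are $\Gamma_t=\gamma([0,t])$, and its trace $\Gamma=\gamma([0,\infty))$ has Hausdorff dimension $d$ \cite{Beffara}.

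The trace carries two measures. The first is $\Haus(E)=\Hm^{h_\kappa}(\Gamma\cap E)$, where $\Hm^{h_\kappa}$ is the Hausdorff measure whose gauge equals
\[
 h_\kappa(r)=r^d\bigl(\log\log(1/r)\bigr)^{(2-d)/2}
\]
near $0$. It was shown to be nonzero and locally finite in \cite{OAI}. The second is the natural length $\Occ$, which was introduced in \cite{LS,LZ} and which Lawler and Rezaei \cite{LR} realized as $d$-dimensional Minkowski content $\Cont$. We use their normalization.

This note gives a new proof of the following theorem of Zhan \cite[Theorem 1.1]{Zhan}.

\begin{theorem}\label{thm:main}
There is a nonrandom $C_\kappa\in(0,\infty)$ for which $\Haus=C_\kappa\Occ$ almost surely. Consequently, with probability one, $\Haus(\gamma([s,t]))=C_\kappa\Cont(\gamma([s,t]))$ for all $0\le s<t<\infty$.
\end{theorem}

The general plan goes back to Lawler and Sheffield \cite[Proposition 2.2 and Section 3.2]{LS}. One shows that the mean measure $\nu=\EE[\Haus]$ has density proportional to the Green function $G$, and then uses the fact that a continuous martingale of finite variation is constant. The difficulty lies in the first step, since $\nu$ might a priori be singular. Lawler and Sheffield begin by making $\nu$ smooth. For this they appeal to a smooth density for the joint law of the Loewner map and its derivative, a point that they only indicate. Zhan gives a complete argument: he derives a distributional equation for $\nu$ from the reverse flow and Gaussian tail bounds, applies H\"ormander's theorem, and solves the resulting ordinary differential equation using reflection symmetry. For $\kappa<4$, Benoist \cite{Benoist} proved the Lawler--Sheffield characterization by means of Liouville quantum gravity.

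We work instead with the lower density of $\nu$, which is defined at every point without any regularity. One application of Fatou's lemma shows that it is a constant multiple of $G$ \emph{everywhere}, and this leaves no room for a singular part. That argument, Proposition \ref{prop:mean}, is the new step. It is modeled on the classical proof that nonnegative superharmonic functions of a recurrent diffusion are constant. The diffusion here is the angle of two-sided radial SLE, as in \cite[Section 2]{LZ}. The routine facts in Section \ref{sec:cov} have counterparts in \cite{Zhan} and are proved again below. In the last step we use the continuity of Brownian martingales, so the continuity of the two clocks need not be checked.

\section{Notation and inputs}
Let $U=\sqrt\kappa B$ be the driving function, $(\F_t)$ its augmented filtration, $H_t$ the unbounded component of $\HH\setminus\Gamma_t$, and $g_t:H_t\to\HH$ the Loewner map. Put $f_t=g_t-U_t$. We use two basic properties of SLE \cite{RS}. First, $a\Gamma$ has the law of $\Gamma$ for each $a>0$. Second, if $\tau$ is a stopping time, then on $\{\tau<\infty\}$
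\begin{equation}\label{eq:markov}
 (\Gamma\setminus\Gamma_\tau)\cap\HH=\Gamma\cap H_\tau=f_\tau^{-1}(\widetilde\Gamma\cap\HH),
\end{equation}
where, conditionally on $\F_\tau$, the set $\widetilde\Gamma$ has the law of $\Gamma$.

Write $A$ for area. With $c_\kappa>0$ the normalizing constant of \cite{LR}, define
\[
 G(z)=c_\kappa(\Im z)^{d-2}(\sin\arg z)^{8/\kappa-1},\qquad
 M_t(z)=|f_t'(z)|^{2-d}G(f_t(z)),\quad z\in H_t,
\]
and set $M_t=0$ off $H_t$. Let $\Q$ be the family of dyadic squares $2^{-n}\bigl([j,j+1)\times[k,k+1)\bigr)$ with integers $n$, $j$ and $k\ge1$.

Our inputs on the two measures are those of \cite{Zhan}. The first comes from \cite[Theorem 1.1]{OAI}.

\begin{theorem}\label{thm:OAI}
With probability one, $0<\Haus(\gamma([s,t]))<\infty$ whenever $0<s<t<\infty$. The $\Haus$-mass of each bounded disk has finite expectation.
\end{theorem}

The second comes from \cite[Theorems 1.1 and 3.1, Proposition 3.3, and Section 3.2]{LR}.

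\begin{theorem}\label{thm:LR}
Almost surely, $\Occ$ is a Borel measure carried by $\HH$, with $\Occ(Q)=\Cont(\Gamma\cap Q)$ for all $Q\in\Q$ and $\Occ(\gamma([s,t]))=\Cont(\gamma([s,t]))$ for all $0\le s<t<\infty$. For each $Q\in\Q$ and $t\ge0$,
\begin{equation}\label{eq:LR}
 \EE[\Cont(\Gamma\cap Q)\mid\F_t]=\Cont(\Gamma_t\cap Q)+\int_QM_t\,dA\qquad\text{a.s.}
\end{equation}
\end{theorem}

In \cite{LR}, formula \eqref{eq:LR} is stated for open domains. Whether the sides of $Q$ are included is immaterial, because line segments have zero content when $d>1$.

We also need the differentiation theorem for measures \cite[Theorems 7.14 and 7.15]{Rudin}.

\begin{theorem}\label{thm:diff}
Let $\nu$ be a locally finite Borel measure on $\HH$, with lower density
\[
 \rho(z)=\liminf_{r\downarrow0}\frac{\nu(B(z,r))}{\pi r^2}\in[0,\infty].
\]
Then $\rho$ is finite $A$-almost everywhere, and $\nu=\rho\,dA+\nu_{\rm s}$ with $\nu_{\rm s}$ carried by $\{\rho=\infty\}$.
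\end{theorem}

\section{Conformal covariance and the Markov property}\label{sec:cov}
Abbreviate $h=h_\kappa$ and $\Hm=\Hm^{h}$. Near $0$ the gauge is continuous and increasing, and
\begin{equation}\label{eq:RV}
 \lim_{r\downarrow0}h(ar)/h(r)=a^d,\qquad a>0.
\end{equation}
Since $h(r)=o(r)$, we have $\Hm(\RR)=0$, so $\Haus$ is carried by $\HH$.

To compute $\Hm$ on a compact set, it suffices to use finite covers by sets that are themselves finite unions of rational open disks, and there are countably many such covers. Hence $\Haus(\Gamma_t\cap E)$ is $\F_t$-measurable for compact $E$, and then for Borel $E$ by a monotone class argument. By Theorem \ref{thm:OAI}, the formula $\nu(E)=\EE[\Haus(E)]$ defines a nonzero, locally finite measure on $\HH$.

The next formula is known; see \cite[Proposition 2]{Chistyakov}.

\begin{lemma}\label{lem:cov}
If $\varphi$ is conformal on a domain $V$ and $E\subset V$ is Borel, then $\Hm(\varphi(E))=\int_E|\varphi'|^d\,d\Hm$.
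\end{lemma}

\begin{proof}
By \eqref{eq:RV}, an $L$-Lipschitz map multiplies $\Hm$ by at most $L^d$. Let $\lambda>1$. Each $z\in V$ is the center of a disk on which $|\varphi'|$ and the moduli of all difference quotients of $\varphi$ are within a factor $\lambda$ of $|\varphi'(z)|$. If $E$ lies in such a disk, the Lipschitz bound for $\varphi$ and $\varphi^{-1}$ shows that the two sides agree up to a factor $\lambda^{2d}$. In general, split $E$ into countably many such sets, sum, and let $\lambda\downarrow1$.
\end{proof}

Taking $\varphi(z)=az$ and using the scale invariance of $\Gamma$, we obtain
\begin{equation}\label{eq:scaling}
 \nu(aE)=a^d\nu(E),\qquad a>0.
\end{equation}

\begin{lemma}\label{lem:future}
For a stopping time $\tau$ and a Borel set $E\subset\HH$, almost surely on $\{\tau<\infty\}$,
\begin{equation}\label{eq:future}
 \EE[\Haus(E\setminus\Gamma_\tau)\mid\F_\tau]=\nu_\tau(E),\qquad\text{where}\quad
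 \nu_\tau(E):=\int_{f_\tau(E\cap H_\tau)}|(f_\tau^{-1})'|^d\,d\nu.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:markov} and Lemma \ref{lem:cov}, $\Haus(E\setminus\Gamma_\tau)$ is the integral of $|(f_\tau^{-1})'|^d$ over $f_\tau(E\cap H_\tau)$ against $\Hm(\widetilde\Gamma\cap\cdot)$. Given $\F_\tau$, the map $f_\tau$ is fixed and this measure has mean $\nu$.
\end{proof}

\section{The lower density of the mean measure}
The following lemma expresses the standard fact that SLE weighted by $M(z)$ sees $z$ at every angle. It does not involve Hausdorff measure. We include the computation, following \cite[Section 2.1]{LZ}.

\begin{lemma}\label{lem:angle}
Let $z\in\HH$ and $\alpha\in(0,\pi)$, and put $\tau=\inf\{t:z\in H_t,\ \arg f_t(z)=\alpha\}$, with $\inf\varnothing=\infty$. Then $\EE[M_\tau(z);\,\tau<\infty]=G(z)$.
\end{lemma}

\begin{proof}
While $z\in H_t$, write $Y=\Im f_t(z)$, $\theta=\arg f_t(z)$ and $M=M_t(z)$. Pass to the radial clock $s$, given by $ds=\kappa Y^{-2}\sin^4\theta\,dt$ and $s=0$ at $t=0$. By Loewner's equation, $\log(Y/|f_t'(z)|)$ decreases at rate $4/\kappa$ in this clock, so $M$ is a constant times $e^{(4/\kappa-1/2)s}(\sin\theta)^{8/\kappa-1}$. It\^o's formula gives
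\[
 d\theta=\Bigl(1-\frac4\kappa\Bigr)\cot\theta\,ds+dW,\qquad
 dM=\Bigl(\frac8\kappa-1\Bigr)M\cot\theta\,dW,
\]
where $W$ is a standard Brownian motion in the clock $s$.

Let $\sigma_n$ be the first time at which $s\ge n$ or $\sin\theta\le1/n$. Before that time, $dt/ds$ and $d\log Y/ds=-(2/\kappa)\sin^{-2}\theta$ are bounded. Thus $\sigma_n<\infty$ and $z\in H_{\sigma_n}$, and $M$ stopped at $\sigma_n$ is a bounded martingale. Optional stopping and Girsanov's theorem yield
\[
 \EE[M_\tau;\,\tau\le\sigma_n]=\EE[M_{\sigma_n};\,\tau\le\sigma_n]=G(z)\,p_n,
\]
where $p_n$ is the probability that the diffusion $d\theta=(4/\kappa)\cot\theta\,ds+dW$, started at $\arg z$, has visited $\alpha$ by the time that $s\ge n$ or $\sin\theta\le 1/n$. Its scale function $\int_{\pi/2}^{\theta}(\sin u)^{-8/\kappa}\,du$ maps $(0,\pi)$ onto $\RR$, because $\kappa<8$. The diffusion therefore stays in $(0,\pi)$ and visits every point \cite[Proposition 5.5.22(a)]{KS}, so $p_n\to1$. The events $\{\tau\le\sigma_n\}$ increase to $\{\tau<\infty\}$, and the lemma follows.
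\end{proof}

\begin{proposition}\label{prop:mean}
We have $\nu=C_\kappa G\,dA$ for some $C_\kappa\in(0,\infty)$.
\end{proposition}

\begin{proof}
Let $\rho$ be the lower density of $\nu$. By \eqref{eq:scaling}, $\rho$ is homogeneous of degree $d-2$, as is $G$. Hence
\[
 \rho(z)=\phi(\arg z)\,G(z),\qquad z\in\HH,
\]
for some function $\phi:(0,\pi)\to[0,\infty]$.

Fix $z$ and $\alpha$, and take $\tau$ as in Lemma \ref{lem:angle}. On $\{\tau<\infty\}$ the map $f_\tau$ is conformal near $z$. So for each $\lambda\in(0,1)$ and all small $r$, the image of $B(z,r)$ contains the disk of radius $\lambda|f_\tau'(z)|r$ about $f_\tau(z)$, and on that disk $|(f_\tau^{-1})'|\ge\lambda/|f_\tau'(z)|$. Inserting this in the definition of $\nu_\tau$ and letting $\lambda\uparrow1$, we find
\[
 \liminf_{r\downarrow0}\frac{\nu_\tau(B(z,r))}{\pi r^2}
 \ge|f_\tau'(z)|^{2-d}\rho(f_\tau(z))=\phi(\alpha)\,M_\tau(z).
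\]
Discarding the mass of $\Gamma_\tau$ and using Lemma \ref{lem:future}, we also have $\nu(B(z,r))\ge\EE[\nu_\tau(B(z,r));\,\tau<\infty]$ for $r<\Im z$. Divide by $\pi r^2$ and apply Fatou's lemma along a sequence of radii that realizes $\rho(z)$. With Lemma \ref{lem:angle}, this gives
\[
 \phi(\arg z)\,G(z)=\rho(z)\ge\phi(\alpha)\,\EE[M_\tau(z);\,\tau<\infty]=\phi(\alpha)\,G(z).
\]
Since $z$ and $\alpha$ are arbitrary, $\phi$ is a constant $C_\kappa\in[0,\infty]$.

By Theorem \ref{thm:diff}, $\rho$ is finite somewhere, so $C_\kappa<\infty$. Then $\{\rho=\infty\}$ is empty, and the same theorem gives $\nu=\rho\,dA=C_\kappa G\,dA$. Finally, $C_\kappa>0$ because $\nu\ne0$.
\end{proof}

\section{From the mean to the random measure}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $Q\in\Q$. By Proposition \ref{prop:mean} and the substitution $w=f_t(z)$, we have $\nu_t(Q)=C_\kappa\int_QM_t\,dA$. Lemma \ref{lem:future} at the deterministic time $t$ thus reads
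\[
 \EE[\Haus(Q)\mid\F_t]=\Haus(\Gamma_t\cap Q)+C_\kappa\int_QM_t\,dA.
\]
Put $X=\Haus(Q)-C_\kappa\Cont(\Gamma\cap Q)$, an integrable $\F_\infty$-measurable random variable. Subtracting $C_\kappa$ times \eqref{eq:LR}, we get
\begin{equation}\label{eq:N}
 N_t:=\EE[X\mid\F_t]=\Haus(\Gamma_t\cap Q)-C_\kappa\Cont(\Gamma_t\cap Q).
\end{equation}
As a martingale in a Brownian filtration, $N$ has a continuous version \cite[Theorem V.3.4]{RY}. Almost surely, \eqref{eq:N} holds at all rational times, and there it expresses $N$ as a difference of two nondecreasing functions. By continuity, $N$ has finite variation on bounded intervals, so it is constant \cite[Proposition IV.1.2]{RY}. Hence $X=\lim_{t\to\infty}N_t=N_0=0$ almost surely.

By Theorem \ref{thm:LR} and the countability of $\Q$, almost surely $\Haus(Q)=C_\kappa\Occ(Q)<\infty$ for every $Q\in\Q$. Together with the empty set, these squares form a $\pi$-system that covers $\HH$ and generates its Borel sets. Both measures are carried by $\HH$, so $\Haus=C_\kappa\Occ$. The statement about segments now follows from Theorem \ref{thm:LR}.
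\end{proof}

\section{Other gauges and other measures}

\begin{remark}
The formula for $h_\kappa$ played no role. The proof covers every continuous increasing gauge that satisfies \eqref{eq:RV}, and hence $h(r)=o(r)$, provided that its mean measure is nonzero and locally finite in $\HH$. This recovers \cite[Remark 7.2]{Zhan}.

More generally, let $\mu$ be a random measure carried by $\Gamma\cap\HH$ such that $\mu(\Gamma_t\cap\cdot)$ is adapted. Suppose that its mean is nonzero and locally finite in $\HH$, and that \eqref{eq:scaling} and \eqref{eq:future} hold for $\mu$. Sections 4 and 5 use nothing else, so $\mu$ is a deterministic multiple of $\Occ$. This is a form of the characterization in \cite{LS}, valid for all $0<\kappa<8$, that assumes neither reflection symmetry nor continuity of $t\mapsto\mu(\Gamma_t\cap Q)$.
\end{remark}

\section*{Use of artificial intelligence}
The argument and the text of this note were produced by Claude, an AI system.

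\end{document}
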